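# Circle patterns with obtuse angles: uniqueness from unflippable edges

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Hua and Zhou proved existence and uniqueness of circle patterns on surfaces of finite type under an inequality imposed at every corner of every triangle. We replace it by a much weaker condition, imposed at only one end of each edge. Uniqueness can fail if the new condition is violated at a single edge. We also determine exactly when their description of the curvature map is valid.

## 1. Introduction

### Setting

Let $S$ be a compact connected oriented surface, possibly with boundary. Let $\mathcal T$ be a simplicial triangulation with vertex set $V$ and edge set $E$, and let $\Theta:E\to[0,\pi)$. Put
$$I_{ij}=\cos\Theta_{ij},\qquad \sigma_{ij}=\sin\Theta_{ij},\qquad d_{ij}=\pi-\Theta_{ij}.$$
The *length* of an edge path is the sum of its $d_{ij}$. In a triangle $ijk$ put $\xi_i=I_{jk}+I_{ij}I_{ik}$.

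For $\chi(S)\le0$, a *pattern* consists of:

- a metric with geodesic boundary, flat if $\chi(S)=0$ and hyperbolic if $\chi(S)<0$;
- a geodesic triangulation isotopic to $\mathcal T$;
- discs $D_i$ centred at its vertices, with exterior intersection angles $\Theta_{ij}$.

Patterns are counted up to isometry, or up to similarity in the flat case. The conditions of [GHZ] are the following.

**(C1)** $\xi_i\ge0$ at every corner of every triangle.

**(C2)** A closed edge path bounding an open disc that contains a vertex has length $>2\pi$.

**(C3)** If an edge path and an open arc $\lambda\subset\partial S$ together bound an open disc $\mathbb K$, and $\lambda\cup\mathbb K$ contains a vertex, then the path has length $>\pi$.

Call a triangle *hollow* if its three values of $\Theta$ sum to at most $\pi$. Call it *spherical* if its three $d_{ij}$ are the sides of a nondegenerate spherical triangle. Zhou [Z1] introduced the following condition, which is implied by (C1) [Z1, Prop. 2.7].

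**(Z)** Every triangle is hollow or spherical.

**We assume (Z) throughout.** Any radii $r\in\mathbb R_+^V$ then define a Euclidean or hyperbolic cone metric, with curvatures $K_i=c_i-(\text{angle sum at }i)$. Here $c_i=2\pi$ at interior vertices and $c_i=\pi$ at boundary vertices. Patterns correspond to solutions of $K=0$. For $A\subset V$ put
$$b(A)=\sum_{i\in A}c_i-\sum_{ijk:\ i\in A,\ j,k\notin A}d_{jk}-\pi\,\#\{\text{triangles with at least two vertices in }A\}.$$
Let $\mathcal P$ be the set of $k\in\mathbb R^V$ with $k_i<c_i$ for all $i$ and $\sum_Ak_i>b(A)$ for all nonempty $A$. In Euclidean geometry, the inequality for $A=V$ is replaced by equality.

We have $b(V)=2\pi\chi(S)$. By a purely combinatorial argument [GHZ, Lemma 2.5 and Prop. 2.9], (C2) and (C3) imply
$$b(A)<0\qquad(\emptyset\ne A\subsetneq V).\tag{1}$$

Put $u_i=\log r_i$ in Euclidean geometry and $u_i=\log\tanh(r_i/2)$ in hyperbolic geometry. The Chow–Luo flow [CL] with target $k$ is $\dot u=k-K$.

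### Previous results

Under (C1), Ge, Hua and Zhou [GHZ] proved that $K$ is a bijection onto $\mathcal P$ (modulo scaling in Euclidean geometry). They deduced that (C2) and (C3) give a unique pattern, and they proved that the flow converges exponentially to it.

With (Z) in place of (C1), existence was proved by Zhou [Z1] for closed surfaces of genus $>1$, and by Jiang, Luo and Zhou [JLZ] for surfaces of finite type. Zhou asked what can be said about rigidity without (C1). He showed that almost every admissible $\Theta$ has finitely many patterns [Z1, Thm. 1.8]. Xu's rigidity theorem for inversive distances [X] also assumes (C1).

The uniqueness results known to me without (C1) assume that the pattern comes from a *convex* polyhedron [RH, FI] or has no extraneous overlaps [Z2]. Failure of rigidity for unrestricted deep overlaps is reported in [B]. I know of no earlier example satisfying (Z) and (C2).

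### New results

Call an edge *spherical* if all triangles containing it are spherical. For such an edge $ij$, with triangles $ijk$ and $ijl$, glue the two spherical triangles with sides $d$ along $ij$. For a boundary edge, use two copies of its triangle, so that $l=k$.

Let $\omega_{ij}$ be the angle of this quadrilateral at $i$. The angle $\tau_i$ of the spherical triangle $ijk$ satisfies $\cos\tau_i=-\xi_i/(\sigma_{ij}\sigma_{ik})$. Hence
$$\omega_{ij}\ge\pi\iff B_{ij}:=\frac{I_{jk}+I_{ij}I_{ik}}{\sigma_{ik}}+\frac{I_{jl}+I_{ij}I_{il}}{\sigma_{il}}\ge0 .$$

**(W)** For every spherical edge, $B_{ij}\ge0$ **or** $B_{ji}\ge0$.

**(D)** For every spherical edge, $B_{ij}\ge0$ **and** $B_{ji}\ge0$.

Clearly (C1) ⇒ (D) ⇒ (W). Condition (W) says that none of these quadrilaterals is strictly convex, so that no edge can be flipped.

**Theorem A.** *Let $\chi(S)\le0$, and assume (Z), (W), (C2) and (C3). Then there is exactly one pattern. The flow with target $0$ converges to it exponentially from any initial radii.*

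This strengthens [GHZ, Thm. 0.3]. Uniqueness holds among all patterns, with no assumption on convexity or overlaps. There is a special case with only linear hypotheses.

**Corollary.** *Theorem A holds with (W) replaced by the condition $\Theta_{ik}+\Theta_{kj}+\Theta_{jl}+\Theta_{li}\le2\pi$ for every spherical edge $ij$.*

Indeed, a strictly convex spherical quadrilateral has perimeter $<2\pi$.

**Theorem B.** *For every $S$ with $\chi(S)\le0$ and every $n\ge1$, there is $(\mathcal T,\Theta)$ that satisfies (Z), (C2) and (C3), violates (W) at exactly $n$ edges, and has at least $2^n$ patterns.*

Thus uniqueness is false in the generality of Zhou's existence theorem, and Theorem A does not tolerate even one exceptional edge. We do not claim that (W) is necessary for each individual $\Theta$. For the whole curvature map, we do obtain an exact criterion.

**Theorem C.** *Assume (Z), and fix either geometry. Then $K$ is a bijection onto $\mathcal P$ (modulo scaling in Euclidean geometry) if and only if (D) holds. In that case the flow converges exponentially for every target in $\mathcal P$.*

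Both implications (C1) ⇒ (D) ⇒ (W) are strict. On a large 6-regular torus, give one edge $e$ any angle in $(\pi/2,\pi)$. If all other angles are $\pi/2$, then (W) holds and (D) fails. If the four edges surrounding $e$ have angle $\pi/2$ and the rest have angle $0$, then (D) holds and (C1) fails. Both examples satisfy (Z) and (C2).

The spherical metric with edge lengths $d$ is the Gauss image of Rivin–Hodgson [RH] and Fillastre–Izmestiev [FI]. Forcing its short geodesics into the edges follows an idea of Hodgson [H]. The main new step is Proposition 10, which shows that under (W) convexity is automatic.

## 2. The Jacobian

In Euclidean geometry put $\kappa_i=s_i=1/r_i$ and $\varepsilon=0$. In hyperbolic geometry put $\kappa_i=\coth r_i$, $s_i=1/\sinh r_i$ and $\varepsilon=1$. In both cases $s_i^2=\kappa_i^2-\varepsilon$.

Fix a vertex $i$. For each neighbour $j$ put
$$p_j=(\kappa_j+I_{ij}\kappa_i)/s_i,\qquad \nu_j=p_j^2+\sigma_{ij}^2>0 .$$
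Let $\theta_i$ be the angle at $i$ of the triangle of centres $ijk$. Let $2\beta_j$ be the angular size of the arc $\partial D_i\cap D_j$. In both geometries the law of cosines gives
$$\cos\theta_i=\frac{p_jp_k-\xi_i}{\sqrt{\nu_j\nu_k}},\qquad \cos\beta_j=\frac{p_j}{\sqrt{\nu_j}},\qquad \sin\beta_j=\frac{\sigma_{ij}}{\sqrt{\nu_j}}.\tag{2}$$
Define the following quantities. The second expression in each line follows by expansion.
$$\begin{aligned}
\Delta&=\sigma_{ij}^2\sigma_{ik}^2-\xi_i^2=1-I_{ij}^2-I_{jk}^2-I_{ki}^2-2I_{ij}I_{jk}I_{ki},\\
N_{ij}&=s_i^2\nu_j=\kappa_i^2+\kappa_j^2+2I_{ij}\kappa_i\kappa_j-\varepsilon\sigma_{ij}^2,\\
Y_{ij}&=s_i(\sigma_{ij}^2p_k+\xi_ip_j)=\sigma_{ij}^2\kappa_k+\xi_i\kappa_j+\xi_j\kappa_i,\\
Q&=s_i^2\big(\nu_j\nu_k-(p_jp_k-\xi_i)^2\big)=\sum_{\rm cyc}\big(\sigma_{jk}^2\kappa_i^2+2\xi_i\kappa_j\kappa_k\big)-\varepsilon\Delta .
\end{aligned}$$
They satisfy
$$\sigma_{ij}^2Q=Y_{ij}^2+\Delta N_{ij}.\tag{3}$$

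A triangle is spherical exactly when $\Delta>0$. In that case $Q>0$ and $|Y_{ij}|/\sqrt Q<\sigma_{ij}$.

In a hollow triangle, $\xi_i\ge\sigma_{ij}\sigma_{ik}$ at each corner. Hence $\Delta\le0$, $Q>0$ and $Y_{ij}/\sqrt Q\ge\sigma_{ij}$.

In particular, triangles of centres never degenerate. Moreover, (2) gives
$$|\beta_j-\beta_k|\le\theta_i\ \text{ always},\qquad \beta_j+\beta_k\le\theta_i\ \text{ in a hollow triangle}.\tag{4}$$
For the second inequality one needs $\beta_j+\beta_k\le\pi$. This holds because $\sin(\beta_j+\beta_k)$ is a positive multiple of $\sigma_{ij}\kappa_k+\sigma_{ik}\kappa_j+\sin(\Theta_{ij}+\Theta_{ik})\kappa_i\ge0$.

Let $C_{ij}=1$ in Euclidean geometry. In hyperbolic geometry let $C_{ij}>1$ be the hyperbolic cosine of the distance between the centres. Differentiation gives
$$\frac{\partial\theta_i}{\partial p_j}=-\frac{Y_{ij}}{\nu_j\sqrt Q},\qquad \frac{\partial p_j}{\partial u_j}=-\frac{s_j}{s_i},\qquad \frac{\partial p_j}{\partial u_i}=C_{ij}\frac{s_j}{s_i}.$$
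Therefore
$$dK_i=\sum_jw_{ij}(C_{ij}\,du_i-du_j),\qquad w_{ij}=w_{ji}=\frac{s_is_j}{N_{ij}}\sum_{\text{triangles}\,\supset\, ij}\frac{Y_{ij}}{\sqrt Q}.\tag{5}$$
So $J=\partial K/\partial u$ is symmetric. Call $J$ *positive* if it is positive definite, where in Euclidean geometry we restrict it to $\sum x_i=0$.

**Lemma 1.**

(a) *If $ij$ lies in a hollow triangle, then $w_{ij}\ge0$. Equality forces all triangles on $ij$ to be hollow, and it occurs for at most one edge of any hollow triangle.*

(b) *If $ij$ is spherical and $\omega_{ij},\omega_{ji}\ge\pi$, then $w_{ij}>0$.*

(c) *If all $w_{ij}\ge0$ and the edges of positive weight connect $V$, then $J$ is positive.*

*Proof.* (a) This follows from the bounds on $Y_{ij}/\sqrt Q$. Equality requires $Y_{ij}=0$, that is, $\Theta_{ij}=0$ and $\Theta_{ik}+\Theta_{jk}=\pi$. The last two angles are then nonzero.

(b) By (3), $Y_{ij}/\sqrt Q$ is an odd increasing function of $Y_{ij}/\sqrt\Delta$, and the function is the same for both triangles. Also
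$$Y_{ij}/\sqrt\Delta=\sigma_{ij}^2\kappa_k/\sqrt\Delta-\kappa_j\cot\tau_i-\kappa_i\cot\tau_j .$$
At each end of the edge, the two cotangents have nonpositive sum. So the two values of $Y_{ij}/\sqrt\Delta$ have positive sum.

(c) We have $x^TJx=\sum_{ij}w_{ij}\big((x_i-x_j)^2+(C_{ij}-1)(x_i^2+x_j^2)\big)$. ∎

**Lemma 2.** *Suppose discs in the Poincaré disc realize $\Theta$. Each triangle has the same orientation whether it is drawn on hyperbolic or on Euclidean centres. If all triangles around an interior vertex are positively oriented, the two angle sums there agree.*

*Proof.* Apply $z\mapsto tz$ to the discs, and let $t$ decrease from $1$ to $0$. The hyperbolic triangles never degenerate, and after rescaling they converge to the Euclidean ones. The angle sums vary continuously in $2\pi\mathbb Z$. ∎

## 3. The flow and the proof of Theorem C

Suppose that $\kappa_j/\kappa_i\to0$ for all $i\in A$ and $j\notin A$. In hyperbolic geometry suppose also that $r_i\to0$ for $i\in A$. Then
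$$\sum_{i\in A}K_i\to b(A).\tag{6}$$
Indeed, if $i$ is the only vertex of $ijk$ in $A$, then $p_j\to I_{ij}$ and $p_k\to I_{ik}$, so $\theta_i\to d_{jk}$. If $i$ is the only vertex outside $A$, then $p_j,p_k\to\infty$, so $\theta_i\to0$. A hyperbolic triangle with at least two vertices in $A$ has area tending to $0$.

Similarly, in hyperbolic geometry $K_i\to c_i$ uniformly as $r_i\to\infty$, because $p_j\ge\sinh r_i+I_{ij}\cosh r_i$.

**Proposition 3.** *Let $k\in\mathcal P$, and suppose that $J$ is positive at every solution of $K=k$. Then there is exactly one solution (modulo scaling in Euclidean geometry), and every trajectory of the flow converges to it exponentially.*

*Proof.* In Euclidean geometry, work in the invariant set $U_0=\{\sum u_i=0\}$. In hyperbolic geometry take $U_0=\{u_i\le-\delta\text{ for all }i\}$. For small $\delta>0$ this set contains the initial point. It is also forward invariant, since $K_i>k_i$ when $u_i=-\delta$.

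We claim that $\langle K(u)-k,u\rangle>0$ for $u\in U_0$ with $|u|$ large. Take a sequence tending to infinity, with $u/|u|\to v$ and $K(u)\to K^\infty$. Put $m=\max v_i$ in Euclidean geometry and $m=0$ in hyperbolic geometry. For $\min v_i\le t<m$, (6) applies to $A_t=\{i:v_i\le t\}$. Therefore
$$\langle K^\infty-k,v\rangle=\int_{\min v_i}^{m}\Big(\sum_{i\in A_t}k_i-b(A_t)\Big)dt>0,$$
which proves the claim.

Every trajectory thus stays in a compact set. Since $J$ is symmetric, the flow is a gradient flow, so the trajectory accumulates at a solution. By hypothesis each solution is exponentially stable. The basins of attraction are therefore disjoint open sets covering a connected space, and there is exactly one of them. ∎

**Proof of Theorem C.** Assume (D). By Lemma 1, all weights are nonnegative and each triangle has at least two edges of positive weight. So $J$ is positive everywhere. By Proposition 3, each $k\in\mathcal P$ is attained exactly once, and the flow converges.

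It remains to see that the image lies in $\mathcal P$. Let $A$ be nonempty, and proper in the Euclidean case. Along $u-t\mathbf 1_A$, the sum $\sum_AK_i$ strictly decreases, and it tends to $b(A)$. So it exceeds $b(A)$ at $t=0$. The other conditions defining $\mathcal P$ are immediate.

Conversely, suppose $B_{ji}<0$ for a spherical edge $ij$. Let $r_i\to0$ with $r_j=r_i/\eta$ and all other radii fixed. At $i$ we get $p_j\to I_{ij}+\eta$, and $p_m\to I_{im}$ for $m\ne j$.

By (2), the limiting angle $\theta_i$ in $ijk$ has derivative $-\xi_j/\sigma_{jk}$ with respect to $\eta$ at $\eta=0$. Hence
$$\lim K_i=b(\{i\})+\eta B_{ji}+O(\eta^2),$$
with $B_{ji}$ halved for a boundary edge. For small $\eta>0$ this is less than $b(\{i\})$. So the image is not contained in $\mathcal P$. ∎

## 4. Three geometric lemmas

In Lemmas 4 and 5, spherical triangles carry the spherical metric with sides $d$, and (W) is assumed.

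**Lemma 4.** *Suppose all triangles at an interior vertex $i$ are spherical, and their angles at $i$ have sum $\Omega<2\pi$. Then the link of $i$ has length at most $2\pi$.*

*Proof.* Place the star in the spherical suspension of a circle of length $\Omega$, with pole $i$ and longitude $\varphi$. Along a geodesic missing the poles, $g=\cot(\text{distance to }i)$ has the form $a\cos\varphi+b\sin\varphi$. The *span* of an arc is its change of longitude. Call a link vertex *reflex* if the star has angle $\ge\pi$ there. Equivalently, $g'$ does not jump upwards there. We use two facts.

(i) *A closed curve going once around the pole has length $\le2\pi$ if it consists of three geodesic arcs with spans $<\pi$, or of any two geodesic arcs.*

For two points at fixed distances from the pole of $S^2$, their distance $\delta(\alpha)$ increases with their difference of longitude $\alpha\in[0,\pi]$. For three arcs, enlarge the spans within $[0,\pi]$ until they sum to $2\pi$. This gives a triangle in $S^2$ whose sides are no shorter. For two arcs, the claim is clear unless the spans satisfy $\alpha>\pi>\alpha'$. In that case the length is $2\pi-\delta(2\pi-\alpha)+\delta(\alpha')\le2\pi$.

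(ii) *Let $x,y$ be interior points of link edges. Suppose the part of the link from $x$ to $y$ has span $<\pi$ and only reflex vertices. Then the prolonged edges through $x$ and $y$ meet at a point $z$ of intermediate longitude, and the path $xzy$ is at least as long as that part.*

Indeed, $g''+g\le0$ on an interval shorter than $\pi$. So $g$ lies below both tangent sinusoids, which must therefore meet. The part is then a convex arc inside the triangle $xzy$, which proves (ii). Note that the longitude of $z$ lies between those of the first and last vertices of the part.

Let the link be $v_1,\dots,v_n$. If $n=3$, apply (i). Now let $n\ge4$. By (W), the two link edges at a non-reflex vertex have total span $\ge\pi$. Since $\Omega<2\pi$, there are at most two non-reflex vertices, and if there are two they are consecutive.

- If there is none, cut the link into two parts of span $<\pi$ and apply (ii) to both. This gives a curve with two arcs.
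- If only $v_n$ is non-reflex, then $v_1\dots v_{n-1}$ has span $<\pi$. Applying (ii) to it gives a curve with two arcs.
- If $v_n$ and $v_1$ are non-reflex, apply (ii) to $v_2\dots v_{n-1}$. This gives a triangle $v_nv_1z$. Its spans are $<\pi$, because both $v_1\dots v_{n-1}$ and $v_2\dots v_n$ have span $<\pi$.

In each case (i) finishes the proof. ∎

**Lemma 5.** *A geodesic of length $<\pi$ that runs through spherical triangles from a vertex to a vertex, and meets no vertex in between, is an edge.*

*Proof.* Otherwise it crosses at least one edge. Develop the strip of triangles it traverses into $S^2$, with the geodesic on the equator. Each crossed edge has one northern and one southern endpoint. Let the strip have $n\ge1$ northern vertices.

Project the open northern hemisphere centrally to the plane, and consider a triangle containing length $\lambda$ of the geodesic. If it has one northern vertex, the projected angle there is $\lambda$. If it has two, the projected angles sum to $\pi+\lambda$. There are $n-1$ triangles of the second kind, so all these angles sum to less than $n\pi$.

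Hence some northern vertex $v$ has total angle $<\pi$ in the projected strip. The same is then true in the spherical strip.

Let $y_0,\dots,y_{m+1}$ be the neighbours of $v$ in the strip, in order. Then $m\ge1$, the vertices $y_1,\dots,y_m$ are southern, and $y_0,y_{m+1}$ lie in the closed northern hemisphere. This fan has angle $<\pi$ at $v$, so it lies in an open hemisphere and projects centrally to a planar fan.

By (W), its angles at $y_1,\dots,y_m$ are all $\ge\pi$. These vertices therefore lie in the triangle $vy_0y_{m+1}$, which is in the closed northern hemisphere. This is a contradiction. ∎

Represent a Euclidean disc $D$ with centre $x$ and radius $\rho$ by the polynomial
$$n_D(z)=\frac{\rho^2-|z-x|^2}{2\rho}.$$
On polynomials $a|z|^2+b\cdot z+c$, use the Lorentzian quadratic form $|b|^2-4ac$. Then
$$\langle n_D,n_{D'}\rangle=\frac{\rho^2+\rho'^2-|x-x'|^2}{2\rho\rho'}.$$
If the two circles meet, write this number as $\cos d(D,D')$ with $d(D,D')\in[0,\pi]$. For adjacent discs of a pattern, $d(D_i,D_j)=d_{ij}$.

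**Lemma 6.** *Let $D_1,\dots,D_m$ be Euclidean discs with a common interior point, whose circles meet pairwise. Suppose their centres are, in order, the vertices of a strictly convex polygon. Then $\sum_td(D_t,D_{t+1})\le2\pi$, with indices mod $m$.*

*Proof.* We use induction, starting from the trivial case $m=2$. Let $\theta_t$ be the angles of the polygon. Let $2\beta_t^\pm$ be the angular size of $\partial D_t\cap D_{t\pm1}$. Then
$$d(D_t,D_{t+1})=\pi-\beta_t^+-\beta_{t+1}^-.$$
If $\beta_t^-+\beta_t^+\ge\theta_t$ for all $t$, summing proves the claim.

Otherwise $\beta^-+\beta^+<\theta$ at some $t$. Normalize $D_t$ to be the unit disc, with polynomial $n$. Let $n_\pm$ be the polynomials of its two neighbours, let $e_\pm$ be the unit vectors towards their centres, and put $d_\pm=d(D_t,D_{t\pm1})$. For some $\mu_\pm>0$,
$$n_\pm=n\cos d_\pm+\mu_\pm\Big(e_\pm\cdot z-\tfrac{1+|z|^2}{2}\cos\beta^\pm\Big),\qquad \sin d_\pm=\mu_\pm\sin\beta^\pm .$$
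Since $e_+\cdot e_-<\cos(\beta^++\beta^-)$, we obtain
$$\langle n_+,n_-\rangle\le\cos(d_++d_-),\qquad |e_+\sin\beta^-+e_-\sin\beta^+|\le\sin(\beta^++\beta^-).$$
The second inequality shows that, everywhere in the plane,
$$n_+\sin d_-+n_-\sin d_+\le n\sin(d_++d_-).$$
Evaluating at the common interior point gives $d_++d_-<\pi$. Hence $d_++d_-\le d(D_{t-1},D_{t+1})$. Delete $D_t$ and apply the induction hypothesis. ∎

## 5. Proof of Theorem A

By (1), $0\in\mathcal P$. By Proposition 3, it suffices to show that $J$ is positive at every pattern. Fix a pattern.

If $\partial S\ne\emptyset$, double $S$ together with the pattern. Conditions (Z) and (W) persist. So does (1), because $b(A)=b(A_1)+b(A_2)$, where $A_1,A_2$ are the traces of $A$ on the two halves. The weights keep their signs. If the positive edges connect the double, then by folding they connect $S$. So we may assume that $S$ is closed. The triangulation may now have multiple edges, but it has no loops.

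Lift the pattern to the universal cover $U$, which is the plane or the Poincaré disc. The lifted discs form a locally finite family.

Their Euclidean centres span a straight-line triangulation of $U$. In the hyperbolic case, Lemma 2 shows that the resulting piecewise linear map to $U$ is a local homeomorphism. It is proper because the discs shrink towards $\partial U$, so it is a homeomorphism.

### Short cycles in the cover

**Lemma 7.** *Every simple edge cycle in $U$ that encloses a vertex has length $>2\pi$.*

*Proof.* Otherwise choose a triangulated disc $\mathcal D$ with an interior vertex and perimeter $L\le2\pi$, having as few triangles as possible. Let $A$ be its set of interior vertices.

*The disc has no chord.* A chord cuts $\mathcal D$ into two discs. If one of them has no interior vertex, then by the triangle inequalities for $d$, the chord is no longer than the boundary arc on that side. If both have interior vertices, one boundary arc has length $\le\pi$, and so does the chord. Either way we find a smaller such disc. Consequently every triangle of $\mathcal D$ meets $A$.

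*For a deck transformation $g\ne1$, we have $A\not\subset g\mathcal D$.* Otherwise there is a map $\psi:A\to A$ such that each $v$ is equal or adjacent to $g\psi(v)$. A point $v$ of period $n$ for $\psi$ gives a path from $v$ to $g^nv$ with at most $n$ edges.

In the annulus $U/\langle g\rangle$, this path is closed and has winding number $n$. It splits into backtracks and simple cycles. Each has at least two edges and winding number $0$ or $\pm1$. This is impossible.

*The discs $\mathcal D$ and $g\mathcal D$ share no triangle.* Suppose they do. Let $R_\pm$ be the union of the triangles of $\mathcal D$ that are not in $g^{\pm1}\mathcal D$. Comparing boundary edges gives
$$\operatorname{per}R_++\operatorname{per}(gR_-)\le\operatorname{per}\mathcal D+\operatorname{per}(g\mathcal D)=2L.$$
By the previous step, each $R_\pm$ has an interior vertex. So $\partial R_\pm$ contains a simple cycle enclosing that vertex. Either this cycle bounds a smaller disc than $\mathcal D$, or it equals $\partial\mathcal D$ and is a proper part of $\partial R_\pm$. In both cases $\operatorname{per}R_\pm>L$, a contradiction.

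So the interior of $\mathcal D$ embeds in $S$. The triangles with exactly one vertex in $A$ correspond to the edges of $\partial\mathcal D$. By Euler's formula there are $2|A|-2$ other triangles. The image of $A$ is thus a nonempty proper subset of $V$ with $b=2\pi-L\ge0$, contradicting (1). ∎

### Overlapping discs are joined by short edge paths

Let $X\subset U$ be the union of all edges and all spherical triangles. Give it the length metric in which edges have lengths $d$ and these triangles are spherical.

**Lemma 8.** *Let $k,l$ be vertices whose discs have intersecting interiors. Then their circles meet. If the Euclidean segment $kl$ misses the open star of a vertex $v$, then it is homotopic in $U\setminus\{v\}$ to an edge path of length at most $d(D_k,D_l)$.*

*Proof.* Write $f_i(z)=\rho_i^2-|z-x_i|^2$, where $x_i,\rho_i$ are the Euclidean centre and radius of $D_i$. For a point $x=(1-t)x_i+tx_j$ of an edge, define $\rho(x)\ge0$ by
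$$(1-t)f_i+tf_j=\rho(x)^2-|z-x|^2.$$
This is possible because the left side vanishes on $\partial D_i\cap\partial D_j$.

If $\rho(x)>0$, let $D_x$ be the corresponding disc and $n_x$ its normalized polynomial. Let $x^*$ be the point of the edge $ij$ of $X$ at distance $d(D_i,D_x)$ from $i$.

*Claim. If $x,y$ lie on the boundary of one triangle, then $|\rho(x)-\rho(y)|\le|x-y|$. If moreover $D_x,D_y$ have intersecting interiors, then $x^*,y^*$ are joined, within the part of $X$ in that closed triangle, by a path of length at most $d(D_x,D_y)$.*

For a spherical triangle, $n_i,n_j,n_k$ span a positive definite space. They are the vertices of the spherical triangle in its unit sphere, and $x^*=n_x$. The claim follows.

For a hollow triangle, we may assume by continuity that all $\Theta>0$ and $\sum\Theta<\pi$. Then $n_i,n_j,n_k$ have the Gram matrix of the outward normals of a compact hyperbolic triangle with angles $\Theta$. The vectors $n_x$ are the outward normals of its support lines, and length in $X$ measures the turning of the support line.

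Supporting half-planes are never strictly nested, so $\langle n_x,n_y\rangle\le1$, with equality only if $x=y$. This gives the first assertion. If $x\ne y$ and $\langle n_x,n_y\rangle>-1$, the two support lines cross with exterior angle $d(D_x,D_y)$. Apply Gauss–Bonnet to the region between the triangle and the crossing point. It shows that the turning along the near side of the triangle is at most $d(D_x,D_y)$. This proves the claim.

Now put the segment $kl$ on the real axis. Subdivide it at points $y_0<\dots<y_m$ of the 1-skeleton, so that each piece lies in one closed triangle. By the claim, both $a_t=y_t-\rho(y_t)$ and $b_t=y_t+\rho(y_t)$ are nondecreasing in $t$. By hypothesis $a_m<b_0$. So the discs $D_{y_t}$ have a common interior point, and their circles meet pairwise.

Take three of them in order, say $D,D',D''$. In general position, their upper semicircles bound a triangle in the hyperbolic upper half-plane, with angles $d(D,D')$, $d(D',D'')$ and $\pi-d(D,D'')$. Hence
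$$d(D,D')+d(D',D'')\le d(D,D''),$$
and by continuity this holds in all cases. It follows that
$$\sum_t d(D_{y_t},D_{y_{t+1}})\le d(D_k,D_l)<\pi .$$

Suppose the segment misses the open star of $v$. Then the triangles above can be chosen not to contain $v$. Let $X'$ be $X$ minus that open star. The claim gives a path in $X'$ of length at most $d(D_k,D_l)$, homotopic to the segment in $U\setminus\{v\}$.

By Arzelà–Ascoli there is a shortest such path. Between consecutive vertices it is either an edge or a geodesic through spherical triangles. By Lemma 5 it is an edge path. ∎

**Lemma 9.** *Let $A$ be a finite nonempty set of vertices in $U$, and let $A'$ be the set of their neighbours outside $A$. Then the discs $D_j$, $j\in A'$, have no common interior point.*

*Proof.* Each vertex is interior to the convex hull of its neighbours. So the convex hull of $A'$ contains $A$, and it contains the star of any $v\in A$.

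Suppose there is a common interior point. Apply Lemma 8 to the sides of the hull. This gives a closed edge path winding once around $v$, and by Lemma 6 its length is at most $2\pi$. It contains a simple cycle enclosing $v$, contradicting Lemma 7. ∎

### The weights

**Proposition 10.** *All weights $w_{ij}$ are nonnegative, and the edges of positive weight connect $V$.*

*Proof.* **Step 1: the polygon of a vertex.** Fix a vertex $i$. Move the centre of $D_i$ to the origin by an isometry, and rescale so that $D_i$ is the unit disc. Number the neighbours counterclockwise. Let $\varphi_m$ be their directions, and let $e(\varphi)=(\cos\varphi,\sin\varphi)$. Put
$$h_m=\cos\beta_m,\qquad \lambda_m(x)=e(\varphi_m)\cdot x-h_m .$$
For $|x|<1$, the point of the unit hemisphere above $x$ lies in the closed ball with equatorial disc $D_m$ exactly when $\lambda_m(x)\ge0$. In that case $x$ is an interior point of $D_m$.

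Let $v_m$ be the intersection of the lines $\lambda_m=0$ and $\lambda_{m+1}=0$. Let $\gamma$ be the closed polygon with vertices $v_m$; it may cross itself. If $k,j,l$ are consecutive neighbours, separated by angles $\theta,\theta'$, then the side of $\gamma$ on line $j$ has signed length
$$\ell_j=\frac{h_k-h_j\cos\theta}{\sin\theta}+\frac{h_l-h_j\cos\theta'}{\sin\theta'}=\frac1{\sqrt{\nu_j}}\sum_{\text{triangles}\,\supset\, ij}\frac{Y_{ij}}{\sqrt Q},$$
by (2). So $\ell_j$ has the sign of $w_{ij}$.

View the unit disc as the Klein model. For a spherical triangle $ijk$, (2) gives
$$\frac{\cos\theta-\cos\beta_j\cos\beta_k}{\sin\beta_j\sin\beta_k}=\cos\tau_i .$$
So the lines $j$ and $k$ cross inside the disc, with hyperbolic turning angle $\tau_i$. The point above their crossing is the unique common point of the hemispheres over $D_i,D_j,D_k$.

**Step 2: consequences of a negative weight.** Suppose $w_{ij}<0$. By Lemma 1(a), the edge is spherical. By (W), we may name its ends so that $\omega_{ij}=\tau+\tau'\ge\pi$, where $\tau,\tau'$ are the two spherical angles at $i$.

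Since $\ell_j<0$, the wedges $\{\lambda_k,\lambda_j\le0\}$ and $\{\lambda_j,\lambda_l\le0\}$ meet line $j$ in disjoint rays. A common point of the wedges in the closed disc would form, with their two apices, a hyperbolic triangle with base angles at least $\tau$ and $\tau'$. This is impossible. Thus
$$\text{no }x\text{ with }|x|\le1\text{ has all }\lambda_m(x)\le0.\tag{7}$$

Extend the indices periodically, with $\varphi_m$ increasing. By (4), both sequences $\varphi_m\pm\beta_m$ are nondecreasing. If the triangle between $m$ and $m+1$ were hollow, then $\varphi_m+\beta_m\le\varphi_{m+1}-\beta_{m+1}$. The point $x=e(\varphi_m+\beta_m)$ would then violate (7).

So all triangles at $i$ are spherical, and all $|v_m|<1$. By Lemmas 7 and 4, the spherical angles at $i$ have sum
$$\Omega\ge2\pi.\tag{8}$$

**Step 3: the signed area of $\gamma$.** For $x\in\mathbb R^2$ define
$$H_x(\varphi)=(v_m-x)\cdot e(\varphi)\qquad(\varphi_m\le\varphi\le\varphi_{m+1}).$$
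On this interval $H_x$ is a nonnegative combination of $-\lambda_m(x)$ and $-\lambda_{m+1}(x)$. If $x$ is outside the convex hull of the $v_m$, then $H_x$ takes both signs.

Hence the sets $\{\text{all }\lambda_m\le0\}$ and $\{\text{all }\lambda_m\ge0\}$ lie in that hull, and so in the open unit disc. The first is empty by (7). The second is empty by Lemma 9 with $A=\{i\}$. By compactness, both remain empty after a small change of $h=(h_m)$.

For $x$ on none of the lines,
$$\operatorname{wind}(\gamma,x)=1-\tfrac12\,\#\{\text{cyclic sign changes of }(\lambda_m(x))\}.$$
This is the index formula for plane hedgehogs [M]. To verify it, write $\gamma-x$ in the frame $(e(\varphi),e'(\varphi))$, which turns once in total and turns only at the vertices. In this frame the point rotates clockwise at the vertices and moves vertically along the sides. It therefore crosses the vertical axis only clockwise, once for each sign change.

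It follows that $\operatorname{wind}\le0$ almost everywhere, both for $h$ and for all nearby data. The Euclidean signed area $a(h)=\frac12\sum h_m\ell_m$ is thus nonpositive near $h$. Since $\partial a/\partial h_j=\ell_j\ne0$, we have $a(h)<0$. So the winding number is negative on an open set, and the hyperbolic signed area of $\gamma$ is negative too.

By Gauss–Bonnet, that area equals $\Omega-2\pi$. Indeed, holonomy gives this equality modulo $2\pi$. When $h$ is scaled to $0$, the area and the total turning minus $2\pi$ both tend continuously to $0$, so the equality is exact. This contradicts (8). Hence all $w_{ij}\ge0$.

**Step 4: connectivity.** Suppose all edges leaving some nonempty proper subset of $V$ have weight zero. Every triangle containing one of these edges contains exactly two, so it is spherical by Lemma 1(a). The lifts of these triangles form strips in $U$.

Across an edge of weight zero we have $\ell_j=0$. By Step 1, the common point of the three hemispheres is therefore constant along a strip. So all discs at the vertices of the strip have a common interior point.

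By local finiteness the strip is finite, and so it closes up. Its core curve encloses a finite nonempty vertex set, all of whose outside neighbours belong to the strip. This contradicts Lemma 9. ∎

By Lemma 1(c), $J$ is positive at every pattern. Proposition 3 now proves Theorem A. ∎

## 6. Proof of Theorem B

### Two configurations with the same angles

Consider the following discs on the Riemann sphere:

- the half-planes $L=\{x\le0\}$ and $R=\{x\ge2/3\}$, which are tangent at $\infty$;
- the unit disc $O$;
- $F^\pm$, with centres $(2,\pm2)$ and radius $3$;
- $H$, with centre $(1/3,\,2+5/\sqrt3)$ and radius $1/3$;
- $P$, with **either** centre $(-9/5,0)$ and radius $2$, **or** centre $(-45/19,0)$ and radius $50/19$.

Subdivide an abstract triangle $LRH$ into the nine triangles
$$LPF^\pm,\quad POF^\pm,\quad ORF^\pm,\quad LRF^-,\quad LHF^+,\quad RHF^+ .$$
The edges $LR,HL,HR,HF^+$ have $\Theta=0$. For **both** choices of $P$, the other edges have the following values.

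| edge | $LP$ | $PO$ | $OR$ | $LF^\pm$ | $PF^\pm$ | $OF^\pm$ | $RF^\pm$ |
|---|---|---|---|---|---|---|---|
| $\cos\Theta$ | $-\frac9{10}$ | $-\frac{11}{25}$ | $\frac23$ | $\frac23$ | $\frac{34}{75}$ | $-\frac13$ | $-\frac49$ |

Write $F$ for either of $F^\pm$. The triangles $LPF$, $POF$, $ORF$ have $\Delta=\frac{1891}{22500},\frac{2007}{5625},\frac4{81}$ respectively, so they are spherical. The remaining three triangles are hollow. Thus (Z) holds.

Condition (W) holds at $LP$, where $\xi_P=97/375$, and at $PO$, where $\xi_O=3/5$. It holds at $PF$ and $OF$ because
$$B_{PF}=\frac{194}{75\sqrt{19}}-\frac{333}{25\sqrt{504}}>0,\qquad B_{FO}=\frac{22}{3\sqrt{65}}-\frac{133}{3\sqrt{4469}}>0 .$$
The squares of the two terms of $B_{PF}$ are $0.3521\ldots$ and $0.3520\ldots$. Condition (W) fails at $OR$, where $\xi_O=-2/3$ and $\xi_R=-17/27$.

Let $Z$ be the open interstice of $L,R,H$ lying above $H$. It misses all seven discs. Send a point $q\in Z$ to infinity by a Möbius map. We claim that the nine triangles of centres tile the triangle $LRH$. It suffices to show that they are coherently oriented. They never degenerate and $Z$ is connected, so it suffices to check one $q$.

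In the coordinate $\zeta=z-1/3$, use the map $\zeta\mapsto\zeta/(1+\mathrm i\zeta/t)$ with $t\to+\infty$. The five bounded discs converge to their original positions. The centres of $L$ and $R$ are $(-\rho,-t)$ and $(\rho,-t)$, where $\rho\sim3t^2/2$. For large $t$, the triangles
$$LPF^+,\ POF^+,\ ORF^+,\ LF^-P,\ PF^-O,\ OF^-R,\ LRF^-,\ LF^+H,\ F^+RH$$
are therefore all counterclockwise. This proves the claim.

### Insertion into a surface

Choose a triangulation $\mathcal T_0$ of $S$ in which no interior edge joins two boundary vertices. Choose it to have $n$ pairwise disjoint triangles away from $\partial S$. With $\Theta\equiv0$, it has a pattern by Theorem A. Subdivide the $n$ triangles as above, with the angles above, to obtain $(\mathcal T,\Theta)$.

For each chosen triangle, map $L,R,H$ by a Möbius map to the three mutually tangent discs of a lift, sending $Z$ to the unbounded interstice. The four new discs lie in the union of the three old discs and their bounded interstice. By the claim, and by Lemma 2 in the hyperbolic case, their centres subdivide the old triangle as required. The two choices of $P$ in each triangle give $2^n$ distinct patterns.

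It remains to check (C2) and (C3). A path as in (C3) has at least two edges, and its first edge has length $\pi$. So (C3) holds.

If (C2) failed, the universal cover would contain a simple cycle of length $\le2\pi$ enclosing a vertex. Such a cycle has at most one edge with $\Theta=0$. It therefore lies in one copy of the subdivided triangle $LRF^+$, whose interior vertices are $P,O,F^-$.

After removing chords as in Lemma 7, we may assume that it bounds the union of the stars of a nonempty subset of $\{P,O,F^-\}$. Since $d_e+d_{e'}>\pi$ exactly when $I_e+I_{e'}>0$, each of these cycles has length $>2\pi$:

| subset | cycle | reason |
|---|---|---|
| $P$ | $LF^+OF^-$ | $\frac23-\frac13>0$ |
| $O$ | $PF^+RF^-$ | $\frac{34}{75}-\frac49>0$ |
| $P,O$ | $LF^+RF^-$ | $\frac23-\frac49>0$ |
| $F^-$ | $LPOR$ | $d_{LR}=\pi$ and $\frac23-\frac{11}{25}>0$ |
| $P,O,F^-$ | $LF^+R$ | $d_{LR}=\pi$ and $\frac23-\frac49>0$ |
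| $P,F^-$ or $O,F^-$ | $LF^+OR$ or $LPF^+R$ | at least as long as $LF^+R$ |

So (C2) holds, and Theorem B is proved. ∎
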